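\documentclass[onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title{Inductively coupled Josephson junctions: the sharp bursting window at large inductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Josephson junctions in a superconducting loop can fire bursts in turn, and simulations find this neuron-like behavior only in a limited range of the bias current. We determine that range, with proofs, for hysteretic junctions in the limit of large loop inductance $\gamma$. The window opens within $O(1/\gamma)$ of the sum of the critical and retrapping currents, at a threshold given by an explicit sawtooth function. Its width is asymptotic to an explicit multiple of $(\gamma\ln\gamma)^{-2/3}$, set by the first zero of the Airy function. Inside the window and away from flux resonances there is a unique bursting cycle. It is exponentially stable, and we give its exact number of spikes. The resonances cut the window into a number of pieces that diverges with $\gamma$. Above the window every solution, whatever its initial condition, comes to rest or spikes tonically.
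\end{abstract}

\maketitle

\section{Introduction}

A current-biased Josephson junction (JJ) has a threshold, emits voltage pulses, and can be bistable between rest and repetitive firing~\cite{rcsj}. These properties, together with high speed and low dissipation, have made small JJ circuits candidates for artificial neurons~\cite{crotty,schneider}. Bursting, the alternation of spike trains with silent intervals, requires in addition a slow variable. In a loop of two junctions with a large inductance, the circulating current supplies one.

Alternating bursts in this circuit have been known since the 1970s~\cite{blackburn,imry}. The closest rigorous work is that of Levi~\cite{levi}, who constructed stable periodic ``caterpillar'' solutions of the equivalent pair of weakly coupled pendula for suitably chosen torque; see also~\cite{hlo,dao}. The picture in which one pendulum stops just as the other loses its equilibrium belongs to this literature. We claim neither that picture nor the mere existence of stable bursts as new.

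In the neuromorphic setting, Mishra \emph{et al.}~\cite{mishra} attributed the bursts to the fold/homoclinic mechanism~\cite{izh}. Baxevanis and Hizanidis~\cite{BH} mapped the resting, spiking and bursting regimes numerically. They found a bursting window between two bistable regions, questioned the fold/homoclinic interpretation, and proposed a qualitative description in terms of nullclines and fixed points. He and Yuan~\cite{HY} have since surveyed the equilibria and running states of unequal junctions, mainly numerically. To our knowledge, no earlier work gives the edges of the window or proves that bursting stops beyond them.

Here we do both in the limit of large inductance. The lower edge is decided by the potential well in which the firing junction is retrapped. The upper edge is decided by a race between that retrapping and the first spike of the silent junction. We also count the spikes exactly and show that the window has many gaps. The existence statement, part (c) of our theorem, overlaps with Levi's construction, although we have not been able to compare the parameter ranges in detail. We borrow two classical tools, Melnikov's integral~\cite{kuz} and the Airy description of slow passage through a fold~\cite{airy}. Exceptional parameters at which a spike is added are familiar from square-wave bursters~\cite{terman}.

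Section~\ref{sec:model} sets up the model and the constants that enter the result. Section~\ref{sec:FP} treats convergence to fixed points and constructs barriers in the phase plane of one junction. Section~\ref{sec:dyn} states the theorem and proves it, taking in turn tonic spiking, first spike latency, retrapping and bursting. Section~\ref{sec:concl} lists what remains open, and the Appendix contains the linear stability analysis.

\section{The Model}
\label{sec:model}

Let $\{i,j\}=\{1,2\}$, $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$. The equations of Ref.~\cite{BH} are
\[
\frac{d^2\phi_j}{d\tau^2}+\beta\frac{d\phi_j}{d\tau}+2\pi\gamma\sin\phi_j=-\tfrac12(\phi_j-\phi_i)+2\pi\alpha_j\gamma I_s ,
\]
where $I_s$ is the bias, $\gamma$ the normalized inductance and $\alpha\in(0,1)$ the asymmetry. Put $t=\sqrt{2\pi\gamma}\,\tau$, $b=\beta/\sqrt{2\pi\gamma}$, $\ep=1/(4\pi\gamma)$ and $V_j=\dot\phi_j=d\phi_j/dt$. Then
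\begin{equation}\label{model}
\ddot\phi_j+b\dot\phi_j+\sin\phi_j=J_j,\qquad J_j=\alpha_jI_s-\ep(\phi_j-\phi_i).
\end{equation}
The branch currents satisfy $J_1+J_2=I_s$, and we write $m=I_s/2$. The damping $b$ does not depend on the inductance, so $\ep\to0$ at fixed $b$ means enlarging the loop while keeping the junctions. Periodicity is always understood modulo a common shift of both phases by a multiple of $2\pi$.

We use three classical facts about the single junction
\begin{equation}\label{single}
\ddot\phi+b\dot\phi+\sin\phi=J
\end{equation}
with constant $J$~\cite{avk,kuz}. For $0<b<b_*\approx1.19$ it is hysteretic, with a retrapping current $h=h(b)\in(0,1)$. Let $a=\arcsin h$ and $s=\pi-a$.
\begin{enumerate}
\item[(F1)] For $J>h$ there is a unique running orbit $V=P_J(\phi)>0$, with $P_J$ of period $2\pi$. At $J=h$ it becomes an increasing solution $q(t)$ joining the saddles $s-2\pi$ and $s$; we denote the periodic extension of its graph by $P_h$. The function $P_J$ is continuous and strictly increasing in $J\ge h$.
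\item[(F2)] For $h<J<1$ the right unstable separatrix of the saddle $\pi-\arcsin J$ stays in $V>0$ and approaches $P_J$. For $J=h$ the left unstable separatrix of $s$ tends to the sink $a$.
\item[(F3)] The period of the running orbit satisfies $T(J)\sim\lambda^{-1}\ln[1/(J-h)]$ as $J\downarrow h$. Here $\lambda=\frac12\bigl[(b^2+4\sqrt{1-h^2})^{1/2}-b\bigr]$ and $-(\lambda+b)$ are the eigenvalues of the saddle $s$.
\end{enumerate}

Let $-\Omega=-2.338\ldots$ be the first zero of $\Ai$, and let $\ell=\ln(1/\ep)$. Define
\begin{equation}\label{W}
\Delta=I_s-1-h,\qquad
W=\Omega\Bigl(\frac{3\sqrt2\,\pi b\lambda\,\ep}{\ell}\Bigr)^{2/3}
=\frac\Omega2\Bigl(\frac{3b\lambda}{\gamma\ln 4\pi\gamma}\Bigr)^{2/3}.
\end{equation}
The effect of flux quantization is described by
\begin{equation}\label{nu}
\begin{gathered}
\bar q=\frac{\int_{\mathbb R} e^{bt}\dot q\,q\,dt}{\int_{\mathbb R} e^{bt}\dot q\,dt},\qquad
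\nu_j=\frac1{2\pi}\Bigl(\frac{\alpha_jI_s-h}{\ep}+\frac\pi2-\bar q\Bigr),\qquad n_j=\lceil\nu_j\rceil,\\
\sigma_j=\bar q-a-2\pi(n_j-\nu_j),\qquad \sigma=\max(\sigma_1,\sigma_2).
\end{gathered}
\end{equation}
The integrals converge because $e^{bt}\dot q=O(e^{-\lambda t})$ as $t\to\infty$. Each $\sigma_j$ is a bounded sawtooth function of $I_s$.

Throughout, $b\in(0,b_*)$ and a bound $I_{\max}\ge2$ are fixed, and $0<I_s\le I_{\max}$. The letters $C,c$ denote positive constants that may depend on quantities declared fixed, but not on $\ep$, $\alpha$, $I_s$ or the solution. The symbols $O$ and $o$ refer to $\ep\to0$ with the same uniformity.

\section{Fixed points and geometrical barriers}
\label{sec:FP}

The difference $Y=J_1-J_2$ obeys $\ddot Y+b\dot Y+2\ep Y=2\ep(\sin\phi_1-\sin\phi_2)$. For $8\ep<b^2$ the Green function of the left side is positive, with integral $1/(2\ep)$, so $\limsup|Y|\le2$. With Eq.~\eqref{model}, this shows that every solution eventually satisfies
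\begin{equation}\label{bounds}
|J_j|\le K,\qquad |V_j|\le K,\qquad |\dot J_j|\le2K\ep
\end{equation}
for a constant $K$. After enlarging $K$, the same holds from the start when the initial currents and voltages lie in a fixed bounded set. We only consider times at which \eqref{bounds} holds.

\begin{lemma}\label{rest}
Either a solution converges to a fixed point, or both phases tend to $+\infty$.
\end{lemma}
\begin{proof}
The energy $H=\sum_j(V_j^2/2-\cos\phi_j-m\phi_j)+Y^2/(8\ep)$ satisfies $\dot H=-b(V_1^2+V_2^2)$. For given $\ep$, both $\phi_1-\phi_2$ and $H+m(\phi_1+\phi_2)$ are bounded. If $H\to-\infty$, both phases therefore tend to $+\infty$. Otherwise the solution is bounded and approaches the set of fixed points, by LaSalle's principle. These are isolated. Indeed, they are given by the zeros of the analytic function $\sin\phi_1+\sin[\phi_1+(\sin\phi_1-\alpha I_s)/\ep]-I_s$, which is negative at $\phi_1=-\pi/2$.
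\end{proof}

Now consider one junction, Eq.~\eqref{single}, with a current $J(t)$ obeying \eqref{bounds}. Let $V=P(\phi)\ge0$ be an orbit for a constant current $J_0$. While $V>0$, the quantity $D=(V^2-P^2)/2$ satisfies
\begin{equation}\label{D}
\frac{dD}{d\phi}=J-J_0-\frac{2b}{V+P}\,D,\qquad \frac{2b}{V+P}\ge\kappa>0,
\end{equation}
where $\kappa$ is a constant. For $J_0>h$ this gives two comparison rules.
\begin{enumerate}
\item[(C1)] While $J\ge J_0$, the inequality $V\ge P_{J_0}(\phi)$ persists once it holds. While $J\le J_0$, so does $V\le P_{J_0}(\phi)$.
\item[(C2)] If moreover $|J-J_0|\ge d$ and $V>0$, the corresponding inequality is reached within a phase advance $\kappa^{-1}\ln(1+C/d)$. This is $O(1)$ for fixed $d$ and at most $2\ell/\kappa$ for $d=\ep$.
\end{enumerate}
We also use the standard tracking property of a slowly moving, uniformly exponentially stable equilibrium~\cite{khalil}.
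\begin{enumerate}
\item[(T)] Fix $\delta>0$. If the initial distance $d_0$ from $(\arcsin J,0)$ is below a constant depending on $\delta$, then the distance after time $t$ is at most $C(\ep+d_0e^{-ct})$, as long as $|J|\le1-\delta$.
\end{enumerate}

\begin{lemma}\label{barriers}
The following hold for small $\ep$.

(i) Blocking. If $J\le h+\ep(X-\phi)$ on a time interval, where $X$ is constant and initially $\phi\le X-2\ell/\kappa$, then $\phi\le X+C_1$ throughout, with $C_1=2/\kappa+2\pi$.

(ii) No retreat. While $J\ge h/2$, the phase cannot decrease by more than a constant.

(iii) Ignition. Fix $J_0\in(h,1)$ and $\delta>0$. If $\phi\equiv\pi-\arcsin J_0\pmod{2\pi}$ and $V\ge0$ at some time, and $J\ge J_0+\delta$ afterwards, then $V\ge P_{J_0}(\phi)$ within a bounded time.
\end{lemma}
\begin{proof}
(i) Let $s'$ be the first point of $s+2\pi\mathbb Z$ beyond $X+2/\kappa$, and suppose that $\phi$ exceeds it. At the first crossing $V>0$, since $V=0$ would give $\dot V=J-h<0$. So $D(s')>0$ for $P=P_h$.

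Follow the solution backwards while $D>0$. The decreasing function $g(\phi)=\ep[(X-\phi)/\kappa+\kappa^{-2}]$ satisfies $g(s')\le-\ep\kappa^{-2}$, and \eqref{D} gives $(D-g)'\le-\kappa(D-g)$. Hence
\[
D(\phi)\ge D(s')+\ep\kappa^{-2}\bigl(e^{\kappa(s'-\phi)}-1\bigr).
\]
Thus $D$ never vanishes, and at the initial time $D\ge c/\ep$. This contradicts \eqref{bounds}.

(ii) A leftward crossing of $\phi\equiv\pi$ requires $V<0$, so $E=V^2/2-\cos\phi>1$ there. While $V<0$ we have $dE/d\phi=J-bV\ge h/2$. Backwards in time $E$ therefore stays above $1$, so $V$ stays negative, and $E$ gains at least $h/2$ per radian. Since $E$ is bounded, so is the distance from the starting point.

(iii) On the first radian $\dot V+bV\ge\delta$, so this radian is covered in bounded time with $V>0$. By \eqref{D} the solution stays above the separatrix in (F2), so $V\ge c$ from then on. Now apply (C2).
\end{proof}

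\section{Multistable global dynamics}
\label{sec:dyn}

We distinguish three kinds of behavior. A solution \emph{comes to rest} if it converges to a fixed point. Given a small tolerance $\eta>0$, it \emph{spikes tonically} if, for both $j$ and all large $t$,
\[
V_j>0,\qquad |J_j-m|\le\eta,\qquad |V_j-P_m(\phi_j)|\le\eta .
\]
To define bursting, fix any $\delta_0\in(0,(1-h)/2)$ and then a sufficiently small $\rho>0$. A \emph{burst state of junction $j$} is a state in which $j$ runs while the other junction sits in a well:
\[
J_j\ge h+\delta_0,\quad |V_j-P_{J_j}(\phi_j)|\le\rho,\qquad
|J_i|\le1-\delta_0,\quad |\phi_i-\arcsin J_i|+|V_i|\le\rho ,
\]
with $\phi_i$ taken modulo $2\pi$. A \emph{bursting cycle} is a periodic solution that visits burst states of both junctions. The parameters are \emph{nonresonant} if $\nu_1$ and $\nu_2$ are at distance at least $\eta$ from the integers.

\begin{theorem}
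There is a constant $C_0$ such that, for every small fixed $\eta>0$ and all sufficiently small $\ep$, the following hold uniformly in $\alpha$ and $I_s$.
\begin{enumerate}
\item[(a)] \emph{Onset of spiking.} If $I_s\le2h-C_0\ep$, every solution comes to rest. If $I_s\ge2h+\eta$, a nonempty open set of solutions spikes tonically.
\item[(b)] \emph{Below the window.} If $\Delta\le-C_0\ep$, or if the parameters are nonresonant and $\Delta\le\ep(\sigma-\eta)$, every solution through a burst state comes to rest.
\item[(c)] \emph{Inside the window.} If the parameters are nonresonant and
\[
\ep(\sigma+\eta)\le\Delta\le(1-\eta)W,
\]
there is exactly one bursting cycle, and it attracts every burst state. Its nontrivial Floquet multipliers have modulus at most $e^{-c/\ep}$. In one period each junction fires one burst of exactly $N=n_1+n_2$ spikes (turns of its phase). The period is $(1+o(1))(\pi\ep)^{-1}\int_h^1T(J)\,dJ$.
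\item[(d)] \emph{Above the window.} If $\Delta\ge(1+\eta)W$, every solution comes to rest or spikes tonically.
\item[(e)] \emph{Gaps.} Suppose that a bias interval $\{I_s:|\nu_j-n|\le\eta\}$, $n\in\mathbb Z$, lies within $\eta W\le\Delta\le(1-\eta)W$. Then on some subinterval every solution through a burst state of junction $j$ spikes tonically.
\end{enumerate}
\end{theorem}

In (d) and (e) there is no bursting cycle, because the tonic solutions eventually have $V_1,V_2>\rho$. For fixed $\alpha$, resonant biases occupy a fraction at most $4\eta+O(\ep/d)$ of any interval of length $d$. Since $\eta$ is arbitrary, the set $\mathcal B$ of biases that admit a bursting cycle satisfies
\begin{equation}\label{window}
\inf\mathcal B=1+h+O(\ep),\qquad \sup\mathcal B=1+h+(1+o(1))W .
\end{equation}
It fills all but a vanishing fraction of this range. By (e), it nevertheless has at least $cW/\ep\asymp\gamma^{1/3}(\ln\gamma)^{-2/3}$ connected components.

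\subsection{Resting and tonic spiking}

Call junction $j$ \emph{active} if $V_j\ge P_{h+\ep}(\phi_j)$. By (C1) and (F3), it remains active while $J_j\ge h+\ep$, and each of its turns then lasts $O(\ell)$.

\begin{lemma}\label{lock}
Fix $\delta>0$ and let $m\ge h+4\delta$.

(i) If junction $j$ is active at the start $t'$ of an interval on which $J_j\ge m+\delta$, then on this interval
\begin{equation}\label{drift}
J_j(t)\le J_j(t')+C\ep\ell-c\ep(t-t').
\end{equation}

(ii) If at some time both junctions are active and $J_1,J_2\ge h+\ep\ell^2$, the solution spikes tonically.
\end{lemma}
\begin{proof}
(i) We have $J_i\le m-\delta$. By (C1) and (C2), after a time $O(\ell)$ both $V_j\ge P_{m+\delta/2}(\phi_j)$ and $V_i\le P_m(\phi_i)$ hold. Since $T(m+\delta/2)<T(m)$, the difference $\phi_j-\phi_i$ then grows at a mean rate at least $c$, up to a bounded error.

(ii) We may decrease $\delta$. While both junctions are active, (i) shows that neither current exceeds the larger of its initial value and $m+\delta$ by more than $C\ep\ell$. So neither current falls to $h+\ep$, and both junctions stay active. By (i) again, eventually $|J_j-m|\le2\delta$. Then (C2) gives $P_{m-3\delta}\le V_j\le P_{m+3\delta}$, which suffices for small $\delta$.
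\end{proof}

\begin{proof}[Proof of (a)]
The second claim follows from Lemma~\ref{lock}(ii). For the first, put $X_1=\phi_1-(\alpha-\frac12)I_s/\ep$ and $X_2=\phi_2$, so that $J_j=m-\ep(X_j-X_i)$. Assume $m\le h-(C_1+1)\ep$. If the solution does not come to rest, $\max(X_1,X_2)$ reaches any large level $R$, say first through $X_j$. Until then
\[
J_j\le h+\ep(R-C_1-1-X_j).
\]
Blocking gives $X_j\le R-1$, a contradiction.
\end{proof}

\subsection{First spike latency and the upper edge}

While one junction fires, it transfers current to the other. We first compute this ramp. Its natural scales of current and time are
\begin{equation}\label{scales}
w=W/\Omega,\qquad \Theta=\sqrt{2b^2/w},\qquad\text{so that}\qquad w/\Theta=3\pi\lambda\ep/\ell .
\end{equation}
Note that $\ep\ell^2\ll w$ and $\ell\ll\Theta$. We say that junction 2 is \emph{confined} while $\phi_2$ stays in an interval of a fixed length $K_2$.

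\begin{lemma}\label{ramp}
Fix $J_0>h$ and $\delta>0$. Suppose that $V_1\ge P_{J_0}(\phi_1)$ and $J_1\ge J_0+\delta$ at time $t_0$. Let $t_*$ be the first later time at which $J_1=h+(K_2+2)\ep$. The following hold for as long as junction 2 is confined.

(i) $V_1>0$ up to $t_*$, and for $t_0+C\ell\le t\le t_*$,
\begin{equation}\label{sandwich}
P_{J_1-(K_2+1)\ep}(\phi_1)\le V_1\le P_{J_1+C\ep\ell}(\phi_1).
\end{equation}
Up to $t_*$, each turn lasts $O(\ell)$, and $J_1$ falls from $J''$ to $J'$ in time $(2\pi\ep)^{-1}[\int_{J'}^{J''}T\,dJ+o(1)]$.

(ii) Both before and after $t_*$, we have $J_1\ge h-C\ep$, and $J_2$ never decreases by more than $C\ep$.

(iii) Fix $S>0$, let $t_S$ be the first time at which $J_1=h+Sw$, and put $\xi=(t-t_S)/\Theta$. Then $J_1-h=w\,(S-\xi+o(1))$ for $t_S\le t\le t_*$.

(iv) If $V_1>0$ on $[t_0,t)$ and $J_1(t)-h=O(\ep)$, then $V_1^2-P_h(\phi_1)^2=O(\ep)$ at time $t$.
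\end{lemma}
\begin{proof}
Confinement gives a constant $X$ with
\begin{equation}\label{X}
h+\ep(X-\phi_1-K_2)\le J_1\le h+\ep(X-\phi_1).
\end{equation}

(i) By (C1), the first $2\ell/\kappa$ radians are covered with $V_1\ge P_{J_0}$, in time $O(\ell)$. Consider a later time $t\le t_*$ before which $V_1$ has been positive. Over the preceding $2\ell/\kappa$ radians, the current was between $J_1(t)-K_2\ep$ and $J_1(t)+(K_2+2\ell/\kappa)\ep$. So (C2) with $d=\ep$ gives \eqref{sandwich}. In particular $V_1$ cannot have a first zero. The durations follow by summing over turns, since $T$ is monotone and integrable at $h$.

(ii) Blocking and \eqref{X} give the first claim. The second follows from Lemma~\ref{barriers}(ii) applied to junction 1.

(iii) After $n$ turns from $t_S$ we have $J_1-h=Sw-2\pi\ep n+O(\ep)$. Fix a small $d>0$. While $J_1-h\ge dw$, each turn lasts $(1+o(1))\,2\ell/(3\lambda)$, by \eqref{sandwich}, (F3) and $\ln(1/w)\sim2\ell/3$. This gives the slope \eqref{scales}. The remaining $O(dw/\ep)$ turns last $O(\ell)$ each, hence $O(d\,\Theta)$ in total. Let $d\to0$.

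(iv) At a phase $y$ radians earlier, $|J_1-h|\le\ep(y+C)$. Equation~\eqref{D} with $P=P_h$ gives $|D|\le Ce^{-c/\ep}+\ep\int_0^\infty e^{-\kappa y}(y+C)\,dy$.
\end{proof}

The ramp drives the silent junction through its fold. With $u=\phi_2-\pi/2$ modulo $2\pi$,
\begin{equation}\label{fold}
\ddot u+b\dot u=p+1-\cos u,\qquad p=J_2-1=\Delta-(J_1-h).
\end{equation}
The next inequality limits how long any solution can linger there.

\begin{lemma}\label{test}
Fix $\mu>0$ and a smooth, compactly supported $\Psi\ge0$. Let $\psi(t)=\Psi((t-t')/\Theta')$ with $\Theta'\to\infty$. If $1-\cos u\ge\mu u^2/2$ on the support of $\psi$, then
\[
\int p\,\psi^2\,dt\le\Bigl(\frac{2b^2}{\mu}+o(1)\Bigr)\int\dot\psi^2\,dt .
\]
\end{lemma}
\begin{proof}
Put $G=2\ddot\psi+2\dot\psi^2/\psi-2b\dot\psi$ where $\psi>0$, and $G=0$ elsewhere. Multiplying \eqref{fold} by $\psi^2$ and integrating by parts gives
\[
\int p\psi^2\,dt\le\int\bigl(u\psi G-\tfrac\mu2u^2\psi^2\bigr)\,dt\le\frac1{2\mu}\int G^2\,dt .
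\]
Taylor's formula and $\Psi\ge0$ imply $\Psi'^2\le2\Psi\max|\Psi''|$. Hence $G=-2b\dot\psi+O(\Theta'^{-2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of (d)]
Fix $\delta=(1-h)/16$ and $J_0=h+4\delta$, so that $m\ge J_0+4\delta$. Say that junction $j$ \emph{ignites} when $\phi_j\equiv\pi-\arcsin J_0$, $V_j\ge0$ and $J_j\ge m-2\delta$. By Lemma~\ref{barriers}(iii), $V_j\ge P_{J_0}(\phi_j)$ a bounded time later. Consider a solution that does not come to rest, so that both phases tend to $+\infty$.

\emph{One junction ignites.} This is clear if one of the currents is at least $m-2\delta$ for all large $t$. Otherwise $J_1$ crosses the band $[m-2\delta,m+2\delta]$ downwards at arbitrarily late times. During a crossing $\phi_1-\phi_2$ grows by $4\delta/\ep$, while $\phi_2$ retreats by at most $C$. So junction 1 makes a full turn and ignites.

\emph{Reduction to a confined partner.} Relabel so that junction 1 ignites. By \eqref{drift} there is a time $t_0$ with $V_1\ge P_{J_0}(\phi_1)$ and $m-3\delta\le J_1\le m+\delta$. Let $t_1\le\infty$ be the first later time at which $J_1=h+2\ep\ell^2$. Until $t_1$ junction 1 is active, and $J_2\ge m-2\delta$ by \eqref{drift}.

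If junction 2 ignites between $t_0$ and $t_1$, Lemma~\ref{lock}(ii) applies a bounded time later, and we are done. If it does not, $\phi_2$ advances by at most $2\pi$ and retreats by at most $C$. Then Lemma~\ref{ramp} applies on $[t_0,t_1]$, and $t_1<\infty$. Suppose that this happens along a sequence $\ep\to0$.

\emph{The partner is at its fold.} If $\Delta\ge\Delta_0>0$ along a subsequence, then $\dot V_2+bV_2\ge\Delta_0/2$ for a time $c/\ep$ before $t_1$, which contradicts confinement. Hence $\Delta\to0$. For any fixed $S$ we then have $J_2\to1$ on $[t_S,t_1]$, and $(t_1-t_S)/\Theta\to S$.

We claim that $u\to0$ uniformly for $\xi$ in compact subsets of $(0,S)$. Translates of $\phi_2$ about such times have subsequences converging, modulo $2\pi$, to a solution of \eqref{single} with $J=1$ that is bounded on $\mathbb R$. If this limit were not constant, its decreasing energy would force it to join an equilibrium $\pi/2+2\pi n$ to one further right. It would then cross $\pi-\arcsin J_0$ modulo $2\pi$ with $V\ge0$, and be unbounded by Lemma~\ref{barriers}(iii). This proves the claim.

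\emph{The Airy bound.} Let $d=\eta\Omega/2$ and $A(\zeta)=\Ai(d-\zeta)$ for $\zeta\le\Omega+d$. This function is nonnegative, vanishes at the endpoint, and solves $A''=(d-\zeta)A$. Therefore $\int A'^2=\int(\zeta-d)A^2<\int\zeta A^2$. Cutting off and smoothing gives a smooth $\Psi\ge0$, compactly supported in $\zeta<(1+\eta)\Omega$, with
\begin{equation}\label{strict}
\int\Psi'^2\,d\zeta<\int\zeta\Psi^2\,d\zeta .
\end{equation}
Choose $S$ so large that the support lies in $\zeta>(1+\eta)\Omega-S$, and set $\zeta=(1+\eta)\Omega-S+\xi$. Lemma~\ref{ramp}(iii) gives $p\ge w(\zeta-o(1))$. Since $u\to0$, Lemma~\ref{test} applies with $\Theta'=\Theta$ and any $\mu<1$. Using $w\Theta^2=2b^2$ and letting $\mu\to1$, we obtain $\int\zeta\Psi^2\le\int\Psi'^2$. This contradicts \eqref{strict}.
\end{proof}

\subsection{Retrapping and the lower edge}

Below the upper edge, the firing junction stops before its partner starts. The following proposition describes one such handover. It also holds with the indices exchanged.

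\begin{proposition}
Start from a burst state of junction 1, with both phases shifted so that $|\phi_2-\arcsin J_2|\le\rho$. If $\Delta\le-C_0\ep$, the solution comes to rest.

If $-C_0\ep\le\Delta\le(1-\eta)W$ and $\operatorname{dist}(\nu_1,\mathbb Z)\ge\eta$, junction 1 settles at $\phi_1=a+2\pi n_1+O(\ep)$. The solution then either comes to rest, or reaches a burst state of junction 2 with $J_2=1+o(1)$ and with junction 1 in the same well. The first alternative holds if $\Delta\le\ep(\sigma_1-\eta)$. The second holds, by time $t_*+O(\ep^{-1/2})$, if $\Delta\ge\ep(\sigma_1+\eta)$.
\end{proposition}

\begin{proof}
Here confinement means $|\phi_2|\le\pi$, and Lemma~\ref{ramp} applies while it lasts.

\emph{Step 1: approach to the fold.} Fix a small $u_0\in(0,\eta/4)$ with $\sin2u_0\le b^2/4$ and $\cos u_0>h$. With $z=u+2\dot u/b$, Eq.~\eqref{fold} becomes
\[
\dot u=\tfrac b2(z-u),\qquad \dot z=\tfrac b2(u-z)+\tfrac2b(p+1-\cos u).
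\]
This system is cooperative for $-2u_0\le u\le\pi/2$. Hence a function $\bar u$ with $\ddot{\bar u}+b\dot{\bar u}\ge p+1-\cos\bar u$ is an upper barrier: the inequalities $u\le\bar u$, $z\le\bar u+2\dot{\bar u}/b$ persist in this region. Lower barriers are defined in the same way.

Fix $0<\delta_1<\frac12\min(\delta_0,1-\cos u_0)$. By (T), the tracking error of junction 2 is $O(\ep)$ before $J_2$ can leave the range $|J_2|\le1-\delta_0/2$. By (T) and Lemma~\ref{ramp}(ii), tracking continues until $J_2=1-\delta_1$, if that value is reached. At that time $u,z\in(-u_0,0)$. Afterwards $p\ge-\delta_1-C\ep$, so $-u_0$ is a lower barrier while confinement lasts. The constant $0$ is an upper barrier while $p\le0$.

If $\Delta\le-C_0\ep$ with $C_0$ large, Lemma~\ref{ramp}(ii) gives $p\le0$ throughout. Confinement then never ends, and Lemma~\ref{rest} gives rest. Assume from now on that $-C_0\ep\le\Delta\le(1-\eta)W$.

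\emph{Step 2: junction 2 waits.} Take $S>\Omega$. Then $p\le0$ up to $t_S$, so $u,z\le0$ at $t_S$. Put $y_0=(1-\eta/2)\Omega-S$ and $y=y_0+\xi$. By Lemma~\ref{ramp}(iii) before $t_*$, and by Lemma~\ref{ramp}(ii) after it,
\[
p\le w\,(y-\eta\Omega/2+o(1)).
\]
The function
\[
U(y)=-\frac{d}{dy}\ln\bigl[\Ai(-y)+B\Bi(-y)\bigr],\qquad B=\frac{\Ai-\Ai'}{\Bi'-\Bi}\bigg|_{-y_0},
\]
solves $U'=y+U^2$ with $U(y_0)=1$. As $S\to\infty$, $B$ is positive and tends to $0$. We can thus fix $S$ so that $U$ is smooth on $[y_0,(1-\eta/4)\Omega]$. On this range $\bar u=(2b/\Theta)U(y)$ satisfies
\[
\ddot{\bar u}+b\dot{\bar u}-(1-\cos\bar u)\ge w(U'-U^2)-O(\Theta^{-3})=w\,(y-o(1))\ge p .
\]
So $\bar u$ is an upper barrier up to $\xi=S+\eta\Omega/4$, and confinement lasts beyond $t_*+c\Theta$. Step 1 applies with arbitrarily small $u_0$. We conclude that
\begin{equation}\label{usmall}
u=o(1)\qquad\text{for }t_S\le t\le t_*+c\Theta .
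\end{equation}

\emph{Step 3: the last spike.} For an integer $n$ put $x=\phi_1-2\pi n$ and $\vartheta=\bar q+2\pi(\nu_1-n)$. By \eqref{model} and \eqref{nu},
\begin{equation}\label{J1}
J_1-h=\ep(\vartheta-x+u).
\end{equation}
Fix a small neighborhood $\mathcal N=\{|x-s|\le r_0\}$ of the saddle, on which $\cos x\le-c_0<0$. Suppose that $\vartheta=O(1)$ and that $V_1$ has stayed positive until $x=s-2\pi+r_0$, at a time $t_*+O(\ell)$. We show that within a further time $O(\ell)$ the junction leaves $\mathcal N$ on the right, with $V_1>0$ throughout, if $\nu_1-n\ge\eta$, and on the left if $\nu_1-n\le-\eta$.

By Lemma~\ref{ramp}(iv), $V_1$ stays positive and tends to $P_h$ on compact subsets of $(s-2\pi,s)$. Solve \eqref{D}, with $P=P_h$, by variation of constants from $x=s-2\pi$. The initial value of $D$ is $O(\ep)$, and its contribution is $o(\ep)$ because $\int dx/P_h$ diverges at the saddle. For the forced part use \eqref{usmall}, \eqref{J1} and dominated convergence, noting that $\int_{q(t')}^{q(t)}dx/P_h=t-t'$. At the point $x=q(t_2)$, for any fixed $t_2$, the result is
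\begin{equation}\label{melnikov}
V_1-P_h=\frac{\ep}{e^{bt_2}\dot q(t_2)}\int_{-\infty}^{t_2}e^{bt}\dot q\,(\vartheta-q)\,dt+o(\ep).
\end{equation}
As $t_2\to\infty$ the denominator tends to $0$, while the integral tends to $2\pi(\nu_1-n)\int e^{bt}\dot q\,dt$. Given any constant $\Lambda$, we can therefore fix $t_2$ so that $q(t_2)$ is interior to $\mathcal N$ and $\pm(V_1-P_h)\ge\Lambda\ep$ there. Here $\pm$ is the sign of $\nu_1-n$.

Translate time in $q$ so that $q=x$ at this moment, and put $f=\pm(x-q)$. While $x\in\mathcal N$,
\[
\ddot f+b\dot f\ge k(t)f-C_2\ep,\qquad k(t)\ge c_0,
\]
where $-k$ is the mean of the cosine between $q$ and $x$, and $C_2$ does not depend on $\Lambda$. Let $\hat f$ solve $\ddot{\hat f}+b\dot{\hat f}=c_0\hat f-C_2\ep$ with initial data $(0,\Lambda\ep)$. For large $\Lambda$, the explicit solution is increasing and grows like a positive multiple of $\ep e^{ct}$. The difference $F=f-\hat f$ satisfies $\ddot F+b\dot F\ge kF$ with nonnegative initial data, so $F,\dot F\ge0$.

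Hence $x$ leaves $\mathcal N$ within time $O(\ell)$. For the upper sign, $V_1=\dot q+\dot f>0$ and the exit is on the right. For the lower sign, $x\le q<s$ and the exit is on the left.

We also need to know where an exit takes place. If $x$ enters $\mathcal N$ with $V_1=P_h+o(1)$, and $J_1=h+o(1)$ during its stay, then the length of the stay tends to infinity. Any limit of the solution, centered at its first return to the boundary, solves \eqref{single} with $J=h$ and remains in $\mathcal N$ for all negative times. It is thus an unstable separatrix of $s$. Consequently,
\begin{equation}\label{exit}
\text{the exit is transversal and $o(1)$-close to an unstable separatrix of $s$.}
\end{equation}

Now apply this analysis to successive $n$. Begin with $\nu_1-n$ bounded but so large that $x=s-2\pi+r_0$ is reached before $t_*$, where $V_1>0$ is known. Only a bounded number of turns is involved, so all of them fall within the range of \eqref{usmall}. The junction passes each saddle with $n<\nu_1$ and turns back at $n=n_1$. By \eqref{exit}, (F2) and (T), we have $\phi_1=a+2\pi n_1+O(\ep)$ from a time $t_c=t_*+O(\ell)$ on. For as long as junction 2 remains confined, \eqref{J1} then gives
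\begin{equation}\label{pfinal}
p=\Delta-\ep(\sigma_1+u)+O(\ep^2).
\end{equation}

\emph{Step 4: handover or rest.} If $u$ never reaches $u_0$, Lemma~\ref{rest} gives rest. If it does, Lemma~\ref{barriers}(iii) applies with $J_0=\cos u_0$. Lemma~\ref{ramp}(i), with the indices exchanged, then yields the stated burst state of junction 2 within time $O(\ell)$.

Suppose that $\Delta\ge\ep(\sigma_1+\eta)$. After $t_c$ we have $p\ge\eta\ep/2$ while $|u|\le u_0$. Use Lemma~\ref{test} with $\mu=1/2$ and $\Theta'$ a large fixed multiple of $\ep^{-1/2}$. It shows that this situation lasts at most $O(\ep^{-1/2})$. Since $u\ge-u_0$, the value $u_0$ is reached.

Suppose instead that $\Delta\le\ep(\sigma_1-\eta)$. Then $p\le0$ up to a time $t'=t_*-O(\ell)$, and $p\le C_3\ep$ on $[t',t_c]$. On this interval $2C_3\ep(t-t')/b$ is an upper barrier, so $u,z\le C\ep\ell$ at $t_c$. Afterwards \eqref{pfinal} gives $p\le-\eta\ep/2$, and the constant $\sqrt{\eta\ep}$ is an upper barrier. Thus $u$ never reaches $u_0$.
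\end{proof}

\begin{proof}[Proof of (b)]
Apply the Proposition at most twice. In the nonresonant case, a burst of the junction with $\sigma_j=\sigma$ is followed by rest.
\end{proof}

\subsection{Bursting}

Assume $|\Delta|\le W$. Put $J_\Sigma=h+\delta_0/2$ and $a_\Sigma=\arcsin(I_s-J_\Sigma)$, and define $\Phi$ by $\alpha I_s-\ep(\Phi-a_\Sigma)=J_\Sigma$. In the hyperplane $\phi_1=\Phi$, let $\Sigma$ be a closed cube of small fixed size centered at
\[
(V_1,\phi_2,V_2)=(P_{J_\Sigma}(\Phi),a_\Sigma,0).
\]
Its points are burst states with $\delta_0/4$ in place of $\delta_0$, so the Proposition applies to them. By \eqref{sandwich} and (T), every solution from a burst state of junction 1 passes $o(1)$-close to the center of $\Sigma$, up to a common shift of the phases.

\begin{proof}[Proof of (c)]
Start in $\Sigma$ and apply the Proposition twice. Junction 1 settles near $a+2\pi n_1$. Junction 2 then fires and settles near $a+2\pi(n_1+n_2)$. Junction 1 fires again and crosses $\phi_1=\Phi+2\pi N$ transversally, $o(1)$-close to the center of the shifted cube. This defines a smooth return map $\Pi:\Sigma\to\operatorname{int}\Sigma$.

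The Appendix shows that $\|D\Pi\|\le e^{-c/\ep}$. Since $\Sigma$ is convex, $\Pi$ has a unique fixed point, and it attracts $\Sigma$. The corresponding cycle attracts every burst state, so it is the only bursting cycle. Each phase advances by $2\pi N$ per period. In each burst the current falls from $1+o(1)$ to $h+o(1)$, and the handovers last $O(\ep^{-1/2})$. The period follows from Lemma~\ref{ramp}(i).
\end{proof}

\begin{proof}[Proof of (e)]
Take $j=1$, start at the center of $\Sigma$, and let $I_s$ range over the given interval. Steps 1 and 2 did not use nonresonance. By Step 3, junction 1 passes all earlier saddles and enters the neighborhood $\mathcal N$ of the $n$th one with $V_1=P_h+o(1)$. At the two ends of the bias interval it leaves within time $O(\ell)$, on opposite sides.

Put $M=\ep^{-3/4}$. For a time $2M$ after entry we have $J_1=h+o(1)$, so any exit in that time is transversal by \eqref{exit}. The set of biases giving a right exit after a stay shorter than $M$ is therefore relatively open. It is nonempty and is not the whole interval. At a boundary point of this set, junction 1 stays for exactly $M$ and then leaves on the right. Fix such a bias.

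During the stay, $p\ge\eta W/2\ge\ep$ as long as junction 2 is confined. As in Step 4, junction 2 starts running within time $O(\ep^{-1/2})\ll M$, with $V_2\ge P_{\cos u_0}(\phi_2)$. Hence $J_1\ge h+c\ep^{1/4}$ during the second half of the stay, and for any bounded time after it.

In this period $\dot V_1+bV_1\ge c\ep^{1/4}$ whenever $s\le x\le s+r_0$. So $x$ cannot spend the whole second half in that range. It leaves $s$ for the last time during the second half, and $V_1>0$ from then on. Equation~\eqref{D} with $P=P_h$ now gives $D\ge0$ for $x\ge s$. Since the coefficient in \eqref{D} is bounded on $[s+\pi-1,s+\pi]$, it also gives $D\ge c\ep^{1/4}$ at $x=s+\pi$. This point is reached a bounded time after the exit.

On the other hand, \eqref{D} applied to the running orbit gives $P_{h+\ep}^2-P_h^2\le2\ep/\kappa$. At $x=s+\pi$, the hypotheses of Lemma~\ref{lock}(ii) therefore hold with a margin $c\ep^{1/4}$.

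By the Appendix, every solution from $\Sigma$ passes within $e^{-c/\ep}$ of this state, so it also spikes tonically. Since $\Sigma$ is compact and the inequalities are strict, the same is true for all nearby biases.
\end{proof}

\section{Conclusions}
\label{sec:concl}

At large inductance, the thresholds of the two-junction neuron are determined by properties of a single junction. Tonic spiking sets in at $I_s\approx2h$. Bursting occupies the window \eqref{window}, with $N=2\gamma(I_s-2h)+O(1)$ spikes per burst. To leading order, the position and width of the window do not depend on $\alpha$. The asymmetry enters through the sawtooth threshold, the exact spike count and the positions of the gaps.

The proof also reconciles the descriptions of Refs.~\cite{mishra} and~\cite{BH} in this limit. Each burst begins at a fold and ends at a homoclinic orbit of a single junction with frozen current. No bifurcation of the fixed points of the full system is required. Because $J_1+J_2=I_s$, the fold of one junction must nearly coincide with the homoclinic orbit of the other, and the latency at the fold sets the tolerance $W$.

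The parameters of Ref.~\cite{BH} correspond to $b\approx0.57$ and $\ep\approx0.008$. If the onsets reported there, $1.3527$ for spiking and $1.652$ for bursting, are read as $2h$ and $1+h$, they give $h\approx0.676$ and $h\approx0.652$. These differ by less than the current $2\pi\ep=0.05$ transferred by one spike. This is only a consistency check: we have not estimated how small $\ep$ must be, so the theorem does not certify the case $\gamma=10$.

Several questions remain open. Part (b) concerns solutions in which the silent junction at some time sits in a well, and it does not exclude motions in which that junction always balances near a saddle. We have not determined the widths of the gaps or the dynamics at their edges, and we have not shown that the tonic solutions are periodic. The limit $\gamma\to\infty$ at fixed $\beta$, in which $b\to0$, requires a different analysis.

\appendix*
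\section{Linear stability}

Fix $\delta\in(0,\delta_0/4]$. Call a part of a burst \emph{regular} if the current of the firing junction lies in $[h+\delta,1-\delta]$, up to $O(\ep)$. We delimit such parts by fixed values of the firing phase, and we omit a transient of length $O(\ell)$ after $\Sigma$. On a regular part of a burst of junction 1 we have $V_1\ge c_\delta$ and $|J_2|\le1-\delta/2$. By (T), the quantities $V_2$, $\dot V_2$ and $\phi_2-\arcsin J_2$ are $O(\ep)$.

Let $Z=(e,\chi,\omega)$ be the variation of $(V_1^2/2,\phi_2,V_2)$ at fixed $\phi_1$. Linearize \eqref{model} with $\phi_1$ as the independent variable, and then return to the time of the reference solution. This gives
\[
\dot e=-be+\ep V_1\chi,\qquad
\dot\chi=\omega-\frac{V_2}{V_1^2}\,e,\qquad
\dot\omega=-(\cos\phi_2+\ep)\chi-b\omega-\frac{\dot V_2}{V_1^2}\,e .
\]
Thus $\dot Z=[\mathcal A(J_2)+O(\ep)]Z$, where
\[
\mathcal A(J)=\begin{bmatrix}-b&0&0\\0&0&1\\0&-\sqrt{1-J^2}&-b\end{bmatrix}.
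\]
This matrix is uniformly stable for $|J|\le1-\delta/2$. Let $Q(J)$ be the positive definite solution of $\mathcal A^TQ+Q\mathcal A=-\mathrm{Id}$, which is smooth in $J$. Since $\dot J_2=O(\ep)$, we have $\frac d{dt}Z^TQZ\le-|Z|^2/2$ for small $\ep$. A regular part of duration $t$ therefore multiplies variations by at most $C_\delta e^{-c_\delta t}$. The same holds for junction 2.

Apply this first with $\delta=\delta_0/4$, to the part just after $\Sigma$ in which $J_1$ falls to $h+\delta_0/4$. It lasts at least $c/\ep$, and so contributes a factor $e^{-2c_1/\ep}$ with a fixed $c_1>0$.

Now take a smaller $\delta$. The other regular parts of one return contribute at most $C_\delta$. By Lemma~\ref{ramp}(i), (F3) and the Proposition, everything else lasts at most $C\delta\ln(1/\delta)/\ep+o(1/\ep)$, with $C$ independent of $\delta$. The vector field \eqref{model} has a global Lipschitz constant independent of $\ep$, and each projection onto a section costs at most $C_\delta$. Gronwall's inequality gives
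\[
\|D\Pi\|\le C_\delta\exp\Bigl[\frac{-2c_1+C\delta\ln(1/\delta)+o(1)}{\ep}\Bigr]\le e^{-c_1/\ep},
\]
if first $\delta$ and then $\ep$ are chosen small.

For part (e), only the first burst is needed. The image of $\Sigma$ at the end of its regular part has diameter at most $C_\delta e^{-(2c_1-o(1))/\ep}$. From there, the reference solution reaches $x=s+\pi$ within time $C\delta\ln(1/\delta)/\ep+o(1/\ep)$, since $M=o(1/\ep)$. Gronwall's inequality keeps all the other solutions within $e^{-c_1/\ep}$ of it.

\end{document}
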